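\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Discussion}[Theorem]{Notation and Discussion}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
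\newcommand{\PP}{\mathbb P}
\newcommand{\up}{{\underline p}}
\newcommand{\uq}{{\underline q}}
\newcommand{\uu}{{\underline u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Rees Algebras of Truncations of Ideals of Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13D02, 14F17, 14F18, 16S37.}

\begin{abstract}
Let $J$ be the ideal of a smooth projective variety of codimension $r$ in characteristic zero, cut out by forms of degrees $d_1\ge d_2\ge\cdots$. We prove that the Rees algebra and the special fiber ring of the truncation $J_{\ge d}$ are Koszul, normal and Cohen--Macaulay for every $d\ge d_1+\dots+d_r$. This bound cannot be lowered by more than $r-1$. For $d\ge\frac32(d_1+\dots+d_r)+d_1$ each algebra is defined by the $2\times2$ minors of an explicit matrix. The proofs rest on an extension of the vanishing theorem of Bertram, Ein and Lazarsfeld. We also show that truncating at the regularity is not enough. The examples disprove a conjecture of Eisenbud and Ulrich on ideals with linear resolution and answer a question of Ein, H\`a and Lazarsfeld.
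\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal generated by forms of one degree in $R=k[x_1,\dots,x_n]$, and let $\m=(x_1,\dots,x_n)$. The Rees algebra $\R(I)=R[It]$ and the special fiber ring $\F(I)=\R(I)/\m\R(I)$ are the coordinate rings of the graph and the image of the rational map given by these forms. Their defining equations are known only for special families, usually ideals with a very particular free resolution.

Every subscheme $X\subset\PP^{n-1}$ gives rise to such ideals, namely the truncations $J_{\ge d}=J\cap\m^d$ of its ideal $J$. For large $d$ the ring $\F(J_{\ge d})$ is the coordinate ring of the blowup of $\PP^{n-1}$ along $X$, embedded by the hypersurfaces of degree $d$ through $X$. One would like to know from which degree on the blowup algebras of $J_{\ge d}$ have simple equations, and what these equations are.

Lin and Polini \cite{LP} found the equations when $J$ is a complete intersection, for all $d$ in codimension two and for linearly presented truncations in any codimension. Explicit ranges in which the special fiber ring is Koszul were obtained for complete intersections in \cite{CHTV,CC,Ku}. Points in the plane are treated in \cite{GG} and rational normal scrolls in \cite{Sa}. For an arbitrary smooth $X$ there are results on projective normality and the Cohen--Macaulay property \cite{CHe,Ha,CHa} and on the saturation of powers \cite{EHL}, and \cite{CHTV} gives Koszul special fiber rings for high truncations of high powers of $J$. We know of no earlier explicit bound on $d$, valid for all smooth $X$, even for the equations to be quadratic.

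We give such a bound, and it is optimal up to a small additive constant. Suppose that $k$ has characteristic zero and that $X$ is smooth of codimension $r\ge 2$ and cut out by forms of degrees $d_1\ge d_2\ge\cdots$. Put
\[
\sigma=d_1+\dots+d_r .
\]
Theorem~\ref{koszul} says that \emph{$\R(J_{\ge d})$ and $\F(J_{\ge d})$ are Koszul normal Cohen--Macaulay domains for every $d\ge\sigma$}. In particular the Rees algebra is defined by the linear syzygies of $J_{\ge d}$ together with the quadrics containing the embedded blowup, and all powers of $J_{\ge d}$ have linear resolutions. The theorem also covers direct sums of truncated symbolic powers of $J$. For a complete intersection the Rees algebra is not Koszul when $d\le\sigma-r$. Theorem~\ref{minors} then identifies the equations: \emph{for $d\ge\frac32\sigma+d_1$ each algebra is defined by the $2\times2$ minors of one explicit matrix}. Finally, one might hope to replace $\sigma$ by the regularity of $J$. Theorem~\ref{examples} shows that this is impossible. It also disproves the conjecture of Eisenbud and Ulrich \cite{EHU} that $\m$ annihilates the torsion of $\Sym(I)$ whenever $I$ has a linear resolution and is of linear type on the punctured spectrum.

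The Koszul property of a section ring is governed by the consecutive diagonals in the powers of the variety \cite{IM,Pa}. Cutting out these diagonals one at a time with multiplier ideals doubles the expected bound, as explained in \cite{BL}. Here that loss would be fatal, because the coefficient of the exceptional divisor does not grow with $d$. We cut out all diagonals at once, using a product of minors familiar from the theory of Frobenius splittings \cite{Kn,Se}. The resulting multiplier ideals are under control only near $X$. We therefore assemble them into a complex of Skoda type (compare \cite{EL}), from which the part we need splits off. For a single ideal such a splitting is used in \cite{dFE}. This yields, in Section~\ref{sec2}, a vanishing theorem whose first case is the theorem of Bertram, Ein and Lazarsfeld \cite{BEL}. In Section~\ref{sec3} we apply it to the blowup algebras, and Section~\ref{sec4} contains the examples.

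\section{A vanishing theorem for blowups along smooth varieties}\label{sec2}

This section supplies the geometric input for the rest of the paper.

\begin{Assumptions}\label{ass}
Let $k$ be an algebraically closed field of characteristic zero, $R=k[x_1,\dots,x_n]$ and $P=\operatorname{Proj}R$. Let $X\subset P$ be a nonempty smooth closed subscheme of pure codimension $r\ge2$, possibly disconnected, with ideal sheaf $\I$, conormal bundle $\N=\I/\I^2$ and saturated ideal $J$. Suppose that $\I$ is generated by forms $f_1,f_2,\dots$ of degrees $d_1\ge d_2\ge\cdots$, and set
\[
\sigma=d_1+\dots+d_r,\qquad \sigma(q)=\sigma+(q-1)d_1 .
\]
Let $\pi:Y\to P$ be the blowup along $X$, with exceptional divisor $E$, and let $H$ be the pullback of the hyperplane class.
\end{Assumptions}

We have $K_Y=-nH+(r-1)E$ and $R\pi_*\OO(-qE)=\I^q$ for $q\ge0$. Thus $H^0(Y,aH-qE)$ is the degree $a$ part of the symbolic power $J^{(q)}$. The class $d_1H-E$ is globally generated and $(d_1+1)H-E$ is very ample. We will also use that
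\begin{equation}\label{local}
\text{at each point of $X$, the sheaf $\I$ is generated by forms $F_j\in J_{d_j}$, $1\le j\le r$.}
\end{equation}
To find them, choose local generators $f_{i_1},\dots,f_{i_r}$ with $i_1<\dots<i_r$ and multiply by powers of a linear form not vanishing at the point.

We work in bounded derived categories of coherent sheaves. For complexes, $\pi_*$, $\pi^*$ and $\otimes$ are derived functors and $H^j$ is hypercohomology. A complex $F$ on $P$ is \emph{$m$-regular} if $H^j(F(a))=0$ for all $j>0$ and $a\ge m-j$.

\begin{Definition}
For a complex $F$ on $Y$ define $\Phi F$ by the triangle
\[
\Phi F\longrightarrow\pi^*\pi_*F\longrightarrow F .
\]
Since $\pi^*$ is fully faithful, $\Phi$ is an exact functor. The projection formula gives $\Phi(\pi^*G\otimes F)\cong\pi^*G\otimes\Phi F$. For line bundles $L_i$ on $Y$ put
\[
\V(L_1)=L_1,\qquad \V(L_1,\dots,L_s)=L_s\otimes\Phi\V(L_1,\dots,L_{s-1}).
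\]
For a sequence $\uq=(q_1,\dots,q_s)$ of positive integers put
\[
\U(\uq)=\pi_*\V\big(\OO(-q_1E),\dots,\OO(-q_sE)\big),\qquad \sigma(\uq)=\sigma(q_1)+\dots+\sigma(q_s).
\]
\end{Definition}

For instance $\U(q)=\I^q$, and there is a triangle $\U(1,1)\to\I\otimes^{\mathbf L}\I\to\I^2$.

\begin{Theorem}\label{vanishing}
Under Assumptions~\ref{ass},
\[
H^j(P,\U(\uq)(a))=0\qquad\text{for all $j>0$ and $a>\sigma(\uq)-n$.}
\]
Moreover $\U(\uq)$ is $(\sigma(\uq)-r+1)$-regular.
\end{Theorem}

The proof takes three lemmas. We first recall what we need about multiplier ideals from \cite[Chapter 9]{La}.

\begin{Discussion}
Let $\fa=\prod\fa_i^{c_i}$ be a formal product of nonzero ideal sheaves on a smooth variety $Z$, with rational exponents $c_i\ge0$. For a prime divisor $D$ on a smooth birational model $Z'\to Z$ write
\[
A_D(\fa)=1+\ord_DK_{Z'/Z}-\textstyle\sum c_i\ord_D\fa_i .
\]
A germ $g$ at $z$ lies in the multiplier ideal $\J(\fa)$ if and only if $\ord_Dg+A_D(\fa)>0$ for all $D$ whose center contains $z$. One calls $\fa$ \emph{log canonical} at $z$ if $A_D(\fa)\ge0$ for all such $D$. Both notions are compatible with smooth pullbacks and exterior products. The $c$-th power of the ideal of a smooth subvariety of codimension $c$ is log canonical. If $\fa$ has order at least $c$ along such a subvariety, then $\J(\fa)$ vanishes on it.

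Local vanishing says that the line bundle defining $\J(\fa)$ on a log resolution has no higher direct images. Nadel vanishing says that $H^j(Z,\J(\fa)\otimes L)=0$ for $j>0$, provided $Z$ is projective, $\fa_i\otimes B_i$ is globally generated for line bundles $B_i$, and $L-K_Z-\sum c_iB_i$ is ample.
\end{Discussion}

Let $(z_{ji})$ be an $r\times s$ matrix of variables. For $1-r\le c\le s-1$ the entries with $i-j=c$ form the main diagonal of a square submatrix. Let $\Theta_{r,s}$ be the product of the determinants of these submatrices; this is the polynomial used in \cite{Se}.

\begin{Lemma}\label{theta}
The polynomial $\Theta_{r,s}$ has degree $s$ in each row and degree $r$ in each column. It lies in the $(r-1)$-st power of the ideal of $2\times2$ minors of any two consecutive columns. It defines a log canonical divisor on $(\PP^{r-1})^s$.
\end{Lemma}

\begin{proof}
Each row occurs in $s$ of the submatrices and each column in $r$ of them. Two consecutive columns occur together in $r-1$ of them. This proves the first two assertions.

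For a diagonal term order the initial term of $\Theta_{r,s}$ is the product of all the variables, which is log canonical. By semicontinuity of the log canonical threshold \cite[9.5.D]{La}, $\Theta_{r,s}$ is log canonical at the origin, and hence everywhere by homogeneity. The property descends along the smooth surjection $(\mathbb A^r\setminus0)^s\to(\PP^{r-1})^s$.
\end{proof}

\begin{Discussion}\label{join}
Fix $\uq=(q_1,\dots,q_s)$. Let $V=\mathbb A^n\setminus0$, and let $\hat X,\hat Y,\hat E$ be the pullbacks of $X,Y,E$ along $V\to P$. Let $\PP=\PP^{sn-1}$ have $s$ blocks of coordinates $x^{(1)},\dots,x^{(s)}$. Dividing by the diagonal action of $k^*$ gives an open subset $\PP^\circ=V^s/k^*$ of $\PP$ and a projective birational morphism
\[
\mu:Z=\hat Y^s/k^*\longrightarrow\PP^\circ .
\]
The variety $Z$ is smooth and $K_{Z/\PP^\circ}=(r-1)\sum E_i$, where $E_i$ is the pullback of $E$ from the $i$-th factor. On $\PP^\circ$ the bundle $\OO_\PP(1)$ is the pullback of $\OO_P(1)$ from any factor.

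For $1\le i<s$ let $\fb_i\subset\OO_\PP$ be generated by the $n$ linear forms $x^{(i)}-x^{(i+1)}$. These ideals together define a copy of $P$ inside $\PP^\circ$. Through it we regard $X$ as a closed subset of $\PP$, and we put $\Sigma=\mu^{-1}(X)$.

Let $\Delta_i\subset Z$ be the locus where the $i$-th and $(i+1)$-st points of $\hat Y$ agree. The $\Delta_i$ are smooth of codimension $n$ and mutually transversal. Hence the derived tensor product of any of their ideals equals the product and the intersection of these ideals. Let $\D_i$ be the Koszul complex on $Z$ of the generators of $\fb_i$, with the term $\OO_Z$ replaced by $\I_{\Delta_i}$, and set
\[
\D=\D_1\otimes\dots\otimes\D_{s-1}\otimes\OO_Z(-\textstyle\sum q_iE_i).
\]
The terms of $\D$ are indexed by $\up\in\{0,\dots,n\}^{s-1}$. The term with index $\up$ has homological degree $|\up|=\sum p_i$ and equals
\[
\Lambda^\up\otimes\I_\up(-\textstyle\sum q_iE_i)\otimes\OO(-|\up|),\quad\text{where}\quad
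\Lambda^\up=\bigotimes_i\bigwedge^{p_i}k^n,\quad \I_\up=\bigcap_{p_i=0}\I_{\Delta_i}.
\]
\end{Discussion}

\begin{Lemma}\label{model}
One has $H^j(P,\U(\uq)(a))\cong H^j(Z,\D(a))$ for all $j$ and $a$. If $s\ge2$, then $\D$ is exact outside $\Sigma$.
\end{Lemma}

\begin{proof}
Identify complexes on $Y$ with $k^*$-equivariant complexes on $\hat Y$. On $V\times\hat Y$ the Koszul complex of $x^{(1)}-x^{(2)}$ resolves the graph of $\hat Y\to V$. By flat base change and the projection formula, its pullback to $\hat Y\times\hat Y$ is therefore an integral kernel for $\pi^*\pi_*$. The augmentation to the structure sheaf of the diagonal induces the counit $\pi^*\pi_*\to\mathrm{id}$. So $\D_1$ is an integral kernel for $\Phi$. Composing kernels, we see that $\V(\OO(-q_1E),\dots,\OO(-q_sE))$ is the direct image of $\D$ under the last projection $Z\to Y$. This gives the first assertion.

The complex $\D_i$ is exact where $\fb_i$ is the unit ideal. It is also exact on the rest of $Z\setminus E_i$, where the generators of $\fb_i$ form a regular sequence defining $\Delta_i$. Every point outside $\Sigma$ is of one of these two kinds for some $i$.
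\end{proof}

The next lemma is the main step. It extends the terms of $\mu_*\D$ from a neighborhood of $X$ to sheaves on $\PP$ without higher cohomology.

\begin{Lemma}\label{ideals}
There are ideal sheaves $\J_\up\subset\OO_\PP$ with the following properties.
\begin{enumerate}
\item[(a)] If $\up'$ is obtained from $\up$ by lowering $p_i$ by one, then $\fb_i\J_\up\subset\J_{\up'}$.
\item[(b)] $H^j(\PP,\J_\up(a-|\up|))=0$ for $j>0$ and $a>\sigma(\uq)-n$.
\item[(c)] On a neighborhood of $X$ one has $\J_\up=R\mu_*\I_\up(-\sum q_iE_i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use three further kinds of ideal sheaves on $\PP$.

Let $\fa_i$ be generated by the forms $f_l(x^{(i)})$. Then $\fa_i\OO_Z=\OO(-E_i)$.

Let $\fc$ be generated by the polynomials $\Theta_{r,s}(F_j(x^{(i)}))$, for all choices of $F_j\in J_{d_j}$, $1\le j\le r$. By Lemma~\ref{theta} these are forms of degree $s\sigma$, and $\fc\OO_Z=\tilde\fc\cdot\OO(-r\sum E_i)$ for an ideal $\tilde\fc$ of order at least $r-1$ along every $\Delta_i$.

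Since $-\sum E_i$ is $\mu$-ample, there are an integer $\lambda\ge0$ and an ideal $\fd\subset\OO_\PP$ with $\fd\OO_Z=\prod\I_{\Delta_i}^n\cdot\OO(-\lambda\sum E_i)$. Choose $c\ge 0$ such that $\fd(c)$ is globally generated.

Fix a rational $\eps>0$ with $\eps(s\lambda+1)<1$ and $\eps(c+rsd_1)<1$. Put $\beta=n-r+1$ and $\gamma_i=\max\{(1-\eps)\beta-p_i,\,0\}$, and define
\[
\J_\up=\J\Big(\fc^{\,1-\eps}\cdot\fd^{\,\eps}\cdot\prod_{i=1}^s\fa_i^{\,q_i-1+r\eps}\cdot\prod_{i=1}^{s-1}\fb_i^{\,\gamma_i}\Big).
\]
Lowering $p_i$ by one raises $\gamma_i$ by at most one, which gives (a). Nadel vanishing gives (b) as soon as
\[
a-|\up|+sn>\sigma(\uq)+\eps(c+rsd_1)+\textstyle\sum\gamma_i .
\]
This holds for $a\ge\sigma(\uq)-n+1$, because $p_i+\gamma_i\le n$ for each of the $s-1$ indices $i$.

For (c), consider on $Z$ the formal product
\[
\mathfrak h=\tilde\fc^{\,1-\eps}\cdot\prod\I_{\Delta_i}^{\,n\eps}\cdot\prod\fb_i^{\,\gamma_i}\cdot\OO(-\textstyle\sum E_i)^{\lambda\eps}.
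\]
The product defining $\J_\up$ pulls back to $\mathfrak h\cdot\OO(-\sum(q_i+r-1)E_i)$. Local vanishing on a common log resolution yields
\[
\J_\up|_{\PP^\circ}=R\mu_*\,\J(\mathfrak h)(-\textstyle\sum q_iE_i).
\]
As $\mu$ is proper, it remains to prove that $\J(\mathfrak h)=\I_\up$ at every point of $\Sigma$. If $p_i=0$, then the order of $\mathfrak h$ along $\Delta_i$ is at least $(1-\eps)(r-1+\beta)+n\eps=n$. Hence $\J(\mathfrak h)\subset\I_\up$.

For the other inclusion put $\mathfrak g=\tilde\fc\cdot\prod\fb_i^{\,\beta}$. We claim that
\begin{equation}\label{lc}
\mathfrak g\cdot\OO(-E_l)\ \text{ is log canonical along $\Sigma$, for each $1\le l\le s$.}
\end{equation}
We may check this on $\hat Y^s$, at a point $(y_1,\dots,y_s)$ whose entries lie over one point $x\in\hat X$. Choose $F_1,\dots,F_r$ at $x$ as in \eqref{local}. Over a neighborhood of $x$, the map $\rho=[F_1:\dots:F_r]$ embeds $\hat Y$ in $V\times\PP^{r-1}$ and identifies $\hat E$ with $\hat X\times\PP^{r-1}$. Hence $(\rho,w)$ is smooth at $y_l$, where $w$ is a local equation of $\hat E$. Likewise $\rho$ is smooth at every $y_i$, and its fibers have dimension $\beta$ and embed in $V$. So for a general linear map $\ell:\mathbb A^n\to\mathbb A^\beta$, the map $(\rho,\ell)$ is \'etale at $y_1,\dots,y_s$. It follows that
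\[
(z_1,\dots,z_s)\longmapsto\Big((\rho(z_i))_{i\le s},\ (\ell(z_i)-\ell(z_{i+1}))_{i<s},\ w(z_l)\Big)
\]
is a map to $(\PP^{r-1})^s\times(\mathbb A^\beta)^{s-1}\times\mathbb A^1$ that is smooth at $(y_1,\dots,y_s)$. On the target take the product of $(\Theta_{r,s})$, the $\beta$-th powers of the ideals of the origins in the factors $\mathbb A^\beta$, and the ideal of the origin in $\mathbb A^1$. This product is log canonical by Lemma~\ref{theta}, and its pullback is contained in $\mathfrak g\cdot\OO(-E_l)$. This proves \eqref{lc}.

Now let $D$ be a divisor over $Z$ whose center meets $\Sigma$. Then
\begin{align*}
A_D(\mathfrak h)={}&\Big[(1-\eps)A_D(\mathfrak g)-\lambda\eps\sum_l\ord_DE_l\Big]
+\eps A_D\Big(\prod\I_{\Delta_i}^{\,n}\Big)\\
&+\sum_i\big((1-\eps)\beta-\gamma_i\big)\ord_D\fb_i .
\end{align*}
The bracket is nonnegative, since $A_D(\mathfrak g)\ge\ord_DE_l$ for all $l$ by \eqref{lc} and $s\lambda\eps<1-\eps$. The second term is nonnegative because the $\Delta_i$ are transversal, and the last sum has nonnegative terms. So $A_D(\mathfrak h)\ge0$.

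If $A_D(\mathfrak h)=0$, the second term vanishes, which forces $\ord_D\I_{\Delta_i}>0$ for some $i$. Then $\ord_D\fb_i>0$, and the vanishing of the last sum gives $p_i=0$. Thus $\ord_D\I_\up>0$. In all cases $\ord_D\I_\up+A_D(\mathfrak h)>0$, so $\I_\up\subset\J(\mathfrak h)$ along $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $j>0$ and $a>\sigma(\uq)-n$. By Lemma~\ref{ideals}(a) the sheaves $\Lambda^\up\otimes\J_\up(-|\up|)$ form a subcomplex $\mathcal C$ of the tensor product of the Koszul complexes of the $\fb_i$. It lies in nonnegative homological degrees, so $H^j(\PP,\mathcal C(a))=0$ by (b). By (c) it represents $R\mu_*\D$ on an open neighborhood $U\subset\PP^\circ$ of $X$.

Suppose that $s\ge2$. By Lemma~\ref{model}, $\mathcal C$ is exact on $U\setminus X$ and $H^j(P,\U(\uq)(a))\cong H^j(U,\mathcal C(a))$. The Mayer--Vietoris sequence for the cover of $\PP$ by $U$ and $\PP\setminus X$ shows that this group is a direct summand of $H^j(\PP,\mathcal C(a))$. Hence it is zero. Since the homology of $\mathcal C|_U$ is supported on $X$, the group also vanishes for every twist when $j>\dim X=n-1-r$.

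Suppose that $s=1$. Then $\mathcal C$ is an ideal on $P$ that agrees with $\I^{q_1}$ near $X$, so $\I^{q_1}/\mathcal C$ is a direct summand of $\OO_P/\mathcal C$. The sheaves $\mathcal C(a)$ and $\OO_P(a)$ have no higher cohomology, and therefore neither does $\I^{q_1}(a)$. For $j>n-r$ the group $H^j(\I^{q_1}(b))$ vanishes for all $b>-n$, by the dimension of $X$.

In both cases the regularity assertion is now clear for $j>n-r$. For $j\le n-r$ it follows from $\sigma(\uq)-r+1-j>\sigma(\uq)-n$.
\end{proof}

\section{The blowup algebras of truncations of ideals of smooth varieties}\label{sec3}

We first prove the Koszul property and then determine the equations. For a direct sum of ideals $M=I_1\oplus\dots\oplus I_m$ we write $\R(M)=R[I_1t_1,\dots,I_mt_m]$ and $\F(M)=\R(M)/\m\R(M)$. When each $I_j$ is generated in a single degree, we give degree one to the $x_i$ and to the generators of each $I_jt_j$.

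\begin{Theorem}\label{koszul}
Under Assumptions~\ref{ass}, let $I_j=(J^{(q_j)})_{\ge e_j}$ with $q_j\ge1$ and $e_j\ge\sigma(q_j)$ for $1\le j\le m$, and let $M=I_1\oplus\dots\oplus I_m$. Then $\R(M)$ and $\F(M)$ are Koszul normal Cohen--Macaulay domains. Every product $I_1^{u_1}\cdots I_m^{u_m}$ equals $(J^{(\sum u_jq_j)})_{\ge\sum u_je_j}$ and has a linear resolution.

In particular, $\R(J_{\ge d})$ and $\F(J_{\ge d})$ are Koszul for every $d\ge d_1+\dots+d_r$.
\end{Theorem}

For a complex $F$ on $P$ or on $Y$ define $\Psi F$ by the triangle
\[
\Psi F\longrightarrow R\Gamma(F)\otimes\OO\longrightarrow F .
\]
We say that a complex is \emph{built from} certain objects if it arises from them by finitely many extensions. A complex built from $m$-regular complexes is $m$-regular. The next lemma is well known for vector bundles.

\begin{Lemma}\label{regular}
Let $F$ and $G$ be complexes on $P$.
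\begin{enumerate}
\item[(a)] If $F$ is $m$-regular and $G$ is $m'$-regular, then $F\otimes G$ is $(m+m')$-regular.
\item[(b)] If $F$ is $0$-regular, then $\Psi F$ is $1$-regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $F$ is $0$-regular. Beilinson's resolution of the ideal of the diagonal shows that $\Psi F$ is built from the complexes
\[
R\Gamma(F\otimes\Omega^p(p))\otimes\OO(-p)[p-1],\qquad p\ge1 .
\]
The bundle $\Omega^p(p)$ has a finite left resolution whose $i$-th term is a sum of copies of $\OO(-1-i)$. Hence $H^j(F\otimes\Omega^p(p))=0$ for $j>0$. It follows that $(\Psi F)(1)$ and $F$ are both built from objects $\OO(-p)[p+i]$ with $p,i\ge0$. Tensoring with such an object preserves $m'$-regularity, which proves both parts.
\end{proof}

\begin{Definition}
A line bundle $\OO_Y(aH-qE)$ is \emph{admissible} if $q\ge1$ and $a\ge\sigma(q)$. Admissible bundles are closed under tensor products and under tensoring with $\OO(H)$. For admissible $L_1,\dots,L_s$ put
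\[
\M(L_1)=L_1,\qquad\M(L_1,\dots,L_s)=L_s\otimes\Psi\M(L_1,\dots,L_{s-1}).
\]
We call these objects \emph{iterated kernels}.
\end{Definition}

\begin{Proposition}\label{kernels}
Let $\M$ be an iterated kernel. Then $\pi_*\M$ is a $0$-regular sheaf. In particular $H^j(Y,\M)=0$ for $j\neq0$, and the $R$-module $\bigoplus_{a\ge0}H^0(\M(aH))$ is generated in degree zero and has a linear resolution.
\end{Proposition}

\begin{proof}
Since $r\ge2$, Theorem~\ref{vanishing} shows that $\pi_*\V(L_i,\dots,L_s)$ is $(-1)$-regular for all admissible $L_i,\dots,L_s$. We prove by induction on $s$ that $\M=\M(L_1,\dots,L_s)$ is built from objects
\begin{equation}\label{pieces}
\pi^*G\otimes\V(L_i,\dots,L_s)\qquad\text{with $1\le i\le s$ and $G$ $1$-regular.}
\end{equation}
By the projection formula and Lemma~\ref{regular}(a), this implies that $\pi_*\M$ is $0$-regular.

For $s=1$ take $G=\OO_P$. Assume the statement for $\M$. The evaluation map of $\M$ factors through $\pi^*\pi_*\M$, so the octahedral axiom gives a triangle
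\[
\pi^*\Psi(\pi_*\M)\longrightarrow\Psi\M\longrightarrow\Phi\M .
\]
Tensor it with $L_{s+1}$. The left term then has the form \eqref{pieces} for $s+1$, by Lemma~\ref{regular}(b). The right term is built from such objects, because $\Phi$ is exact and commutes with tensoring by $\pi^*G$. This completes the induction.

By its construction $\M$ has no cohomology sheaves in negative degrees, so neither does $\pi_*\M$. A $0$-regular complex has none in positive degrees, by Serre vanishing. Thus $\pi_*\M$ is a sheaf, and the remaining assertions are standard properties of $0$-regular sheaves.
\end{proof}

We now exhibit a family of modules that is closed under syzygies, in the spirit of the Koszul filtrations of \cite{CTV}.

\begin{proof}[Proof of Theorem~\ref{koszul}]
Put $L_0=\OO(H)$ and $L_j=\OO(e_jH-q_jE)$ for $1\le j\le m$. Write $L^\uu=\bigotimes L_j^{u_j}$ and consider
\[
\cS=\bigoplus_{\uu\in\mathbb N^{m+1}}H^0(Y,L^\uu),
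\]
graded by $|\uu|$. For an iterated kernel $\M$ and $0\le l\le m$ set
\[
N(\M,l)=\bigoplus_{\uu=(u_0,\dots,u_l,0,\dots,0)}H^0(Y,\M\otimes L^\uu).
\]
This is a graded $\cS$-module, on which the components of $\cS$ with $u_j>0$ for some $j>l$ act as zero.

Call a graded $\cS$-module \emph{basic} in two cases: if it is some $N(\M,l)$, or if it is a finitely generated module over the quotient $R$ of $\cS$ that is generated in degree zero and has a linear $R$-resolution. By Proposition~\ref{kernels}, $N(\M,0)$ is of the second kind. We claim that for every basic module $N$ the multiplication map
\[
N_0\otimes\cS\longrightarrow N
\]
is onto, and that its kernel has a finite filtration with factors $N'(-1)$, where $N'$ is basic.

Put $l=0$ if $N$ is of the second kind. Filter both sides by the largest $j\ge1$ with $u_j>0$, taking $j=0$ if there is none. For $j\ge1$ the $j$-th factor of $\cS$ is $N(L_j,j)(-1)$. We examine the induced map on each factor.
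\begin{itemize}
\item For $j=0$ it is the minimal free cover of an $R$-module with a linear resolution. Its kernel has the required form.
\item For $j>l$ the target is zero, and the kernel is a sum of copies of $N(L_j,j)(-1)$.
\item For $1\le j\le l$ it is the sum of the multiplication maps
\[
H^0(\M)\otimes H^0(L_j\otimes L^\uu)\longrightarrow H^0(\M\otimes L_j\otimes L^\uu)
\]
over all $\uu=(u_0,\dots,u_j,0,\dots,0)$. The objects $\M\otimes L_j\otimes L^\uu$ and $\Psi\M\otimes L_j\otimes L^\uu$ are iterated kernels. By Proposition~\ref{kernels} the map is onto, with kernel $N(L_j\otimes\Psi\M,j)(-1)$.
\end{itemize}
This proves the claim.

By induction on $i$, the claim shows that $\Tor_i^{\cS}(N,k)$ is concentrated in degree $i$ for every basic $N$. The module $k$ is basic. Hence $\cS$ is generated in degree one and Koszul. Generation in degree one means that $\cS=\R(M)$, and it gives the formula for the products of the $I_j$. These products have linear resolutions by Proposition~\ref{kernels}. The ring $\F(M)$ is the part of $\cS$ with $u_0=0$. The bar complex shows that $\Tor^{\F(M)}(k,k)$ is the part of $\Tor^{\cS}(k,k)$ with $u_0=0$, so $\F(M)$ is Koszul too.

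Finally, $\cS$ is the ring of global functions on the total space of $\bigoplus_{j=0}^mL_j^{-1}$. This space is smooth. Its map to $\operatorname{Spec}\cS$ is proper and birational, because all $L_j$ are globally generated and $L_1$ is ample. No $L^\uu$ has higher cohomology, so $\cS$ has rational singularities. In particular it is normal and Cohen--Macaulay. Omitting $L_0$ gives the same conclusion for $\F(M)$.
\end{proof}

\begin{Remark}\label{sharp}
If $\R(I)$ is Koszul, then every power of $I$ has a linear resolution \cite{Bl}. A complete intersection $J$ of degrees $d_1,\dots,d_r$ has regularity $\sigma-r+1$, and $\reg J_{\ge d}=\max\{d,\reg J\}$. So $\R(J_{\ge d})$ is not Koszul for $d_1\le d\le\sigma-r$, and the bound of Theorem~\ref{koszul} cannot be lowered by more than $r-1$. We do not know whether $d\ge\sigma-r+1$ always suffices.

Three cubics and $d=6$ show in the same way that $d\ge d_1+d_2$ does not make the Rees algebra Koszul when $r\ge3$, contrary to Corollary 3.13 in the arXiv version of \cite{LP}. The only result we use from that paper is its Theorem 2.4.
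\end{Remark}

We turn to the explicit equations.

\begin{Definition}\label{matrix}
Let $T=\Sym_k(J_d)$ and $S=R\otimes_kT$. For $g\in J_d$ write $[g]$ for the corresponding linear form of $T$. Choose a basis $g_1,\dots,g_b$ of $J_{d-1}$ and set
\[
B=\begin{bmatrix}[x_1g_1]&\cdots&[x_1g_b]\\ \vdots&&\vdots\\ {}[x_ng_1]&\cdots&[x_ng_b]\end{bmatrix},
\qquad
C=\left[\begin{array}{c|c}\begin{matrix}x_1\\ \vdots\\ x_n\end{matrix}&B\end{array}\right].
\]
\end{Definition}

\begin{Theorem}\label{minors}
Under Assumptions~\ref{ass}, if $d\ge\frac32\sigma+d_1$, then
\[
\R(J_{\ge d})=S/I_2(C)\qquad\text{and}\qquad\F(J_{\ge d})=T/I_2(B).
\]
\end{Theorem}

We do not claim that this bound is optimal. The proof combines Theorem~\ref{koszul} with the following estimate.

\begin{Proposition}\label{torsion}
Let $e=\sigma+d_1$ and $I=J_{\ge e}$. The map $\Sym^2I\to I^2$ is injective in all degrees $\ge2e+\sigma$.
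\end{Proposition}

\begin{proof}
Fix $a\ge\sigma$. Put $W=J_e$ and $L=\OO(eH-E)$, and let $\K=\Psi L$ be the kernel of $W\otimes\OO_Y\to L$. The module $\Sym^2I$ is the cokernel of $\bigwedge^2W\otimes R\to W\otimes I$. The sequence
\[
0\to\textstyle\bigwedge^2\K\to\bigwedge^2W\otimes\OO_Y\to\K\otimes L\to0
\]
therefore embeds the kernel of $\Sym^2I\to I^2$ in degree $2e+a$ into $H^1(Y,\bigwedge^2\K(aH))$. We show that this group is zero.

\smallskip
\emph{Reduction to $X$.} The bundle $L'=\OO(aH-E)$ is admissible. Both $R\Gamma(\K\otimes\K\otimes L')$ and $R\Gamma(\M(L,L',L))$ are the shifted cone of the multiplication map
\[
W\otimes R\Gamma(\K\otimes L')\longrightarrow R\Gamma(\K\otimes L'\otimes L).
\]
By Proposition~\ref{kernels}, $H^1(\K\otimes\K\otimes L')=0$. As $\bigwedge^2\K$ is a summand of $\K\otimes\K$, our group embeds into $H^1(E,\bigwedge^2\K(aH)|_E)$.

Let $\G'$ be the kernel of $W\otimes\OO_X\to\N(e)$. On $E=\PP(\N)$ there is an exact sequence
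\[
0\to\pi^*\G'\to\K|_E\to\Omega_{E/X}\otimes L\to0,
\]
and the positive exterior powers of the last term have no cohomology on the fibers. So the group on $E$ equals $H^1(X,\bigwedge^2\G'(a))$. The sheaves $\I(e)$ and $\I^2(e)$ have no higher cohomology by Theorem~\ref{vanishing}. Hence $\N(e)$ has none, and $W$ maps onto $H^0(\N(e))$. Thus $\G'$ is the direct sum of a trivial bundle and the kernel $\G$ of $H^0(\N(e))\otimes\OO_X\to\N(e)$. It suffices to prove
\begin{equation}\label{onX}
H^1(X,\G^{\otimes h}(a))=0\qquad\text{for }h=0,1,2 .
\end{equation}

\emph{Proof of \eqref{onX}.} We may assume that $\delta=\dim X\ge1$. On $X^3$ let $\mathfrak k$ be the product of the ideals of $h$ of the two diagonals $\{z_1=z_2\}$ and $\{z_2=z_3\}$. Put $\xi=-E|_E$. The derived direct image of
\begin{equation}\label{sheaf}
\mathfrak k\,\OO_{E^3}\otimes\big(\OO(\xi+eH)\boxtimes\OO(aH)\boxtimes\OO(\xi+eH)\big)
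\end{equation}
on the middle factor of $X^3$ is $\G^{\otimes h}(a)\otimes H^0(\N(e))^{\otimes(2-h)}$. We apply Nadel vanishing to \eqref{sheaf}.

Let $\fc'\subset\OO_{X^3}$ be generated by the sections $\Theta_{\delta+1,3}(\ell_j(z_i))$ of $\OO(\delta+1)^{\boxtimes3}$, for all linear forms $\ell_1,\dots,\ell_{\delta+1}$. A general projection $X\to\PP^\delta$ is \'etale at any three given points. So by Lemma~\ref{theta} the ideal $\fc'$ is log canonical and has order at least $\delta$ along both diagonals. The ideal $\mathfrak k^\delta$ is log canonical as well. For $0<\eps<1$ it follows that
\[
\J(\fc'^{\,1-\eps}\,\mathfrak k^{\,\delta\eps})=\mathfrak k .
\]
Indeed, the order along each chosen diagonal is at least $\delta$. In the other direction, $(1-\eps)A_D(\fc')+\eps A_D(\mathfrak k^\delta)$ is nonnegative and can vanish only if $\ord_D\mathfrak k>0$.

Let $\mathfrak e\subset\OO_E$ be the base ideal of the sections $F_1\cdots F_r$ of $\OO(r\xi+\sigma H)$, where $F_j\in J_{d_j}$. By \eqref{local}, locally over $X$ we have $E=X\times\PP^{r-1}$ and $\mathfrak e$ contains the product of the coordinates. Hence the multiplier ideal on $E^3$ is still $\mathfrak k\,\OO_{E^3}$ after we multiply by $\mathfrak e^{1-\eps}$ on each factor.

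Each of the three line bundles in \eqref{sheaf} is $\sigma H$ plus a nef class. Moreover $K_E=-r\xi-nH$, and $\mathfrak k\otimes\OO(2)^{\boxtimes3}$ is globally generated. So on each factor the class that has to be ample is a nef class plus
\[
\eps(r\xi+\sigma H)+\big(n-(1-\eps)(\delta+1)-2\delta\eps\big)H .
\]
This is ample for small $\eps$, since $n>\delta+1$ and $\xi+(d_1+1)H$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minors}]
Keep $e$, $I$ and $W$ as above, and put $c=d-e\ge\sigma/2$. Then $J_{\ge d}=\m^cI$. Give $S'=R\otimes\Sym(W)$ its natural bigrading, and let $\mathcal L\subset\mathcal A$ be the ideals of $S'$ defining $\Sym(I)$ and $\R(I)$. By Theorem~\ref{koszul}, $\mathcal L$ is generated in bidegree $(1,1)$ and $\mathcal A$ in bidegrees $(1,1)$ and $(0,2)$. By Proposition~\ref{torsion}, $\m^\sigma\mathcal A_{(0,2)}\subset\mathcal L$. Therefore $\mathcal A_{(u,v)}=\mathcal L_{(u,v)}$ whenever $v\le1$ or $u\ge\sigma$, and in particular whenever $u\ge cv$.

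The subring $\bigoplus_{u\ge cv}S'_{(u,v)}$ is the Rees algebra of the module $\m^c\otimes W$. It maps onto $\R(J_{\ge d})$ with kernel $\bigoplus_{u\ge cv}\mathcal L_{(u,v)}$. In this range $\mathcal L_{(u,v)}=\mathcal L_{(c,1)}S'_{(u-c,v-1)}$. So the kernel is generated by $\mathcal L_{(c,1)}=\ker(R_c\otimes W\to J_d)$.

By \cite[Theorem 2.4]{LP}, the Rees algebra of $\m^c\otimes W$ is defined in $R\otimes\Sym(R_c\otimes W)$ by the $2\times2$ minors of the matrix with columns $(x_i)_i$ and $(x_iz\otimes w)_i$. Here $z$ runs through the monomials of degree $c-1$ and $w$ through a basis of $W$. Factoring out the linear forms in $\mathcal L_{(c,1)}$ turns the ambient ring into $S$ and the latter columns into $([x_izw])_i$. The products $zw$ span $J_{d-1}$, so these columns have the same $k$-span as the columns of $B$. This gives $\R(J_{\ge d})=S/I_2(C)$, and reduction modulo $\m$ gives the special fiber ring.
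\end{proof}

\section{The blowup algebras of truncations at the regularity}\label{sec4}

The truncation $J_{\ge d}$ has a linear resolution as soon as $d\ge\reg J$, which is often far below $\sigma$. Two statements in the literature suggest good behavior from that point on.

Eisenbud and Ulrich conjectured that $\m$ annihilates the torsion of $\Sym(I)$ whenever $I$ has a linear resolution and is of linear type on the punctured spectrum. This is the second assertion of Conjecture 1.6 in the arXiv version of \cite{EHU}. Ein, H\`a and Lazarsfeld \cite{EHL} proved for smooth curves that $J^q$ and $J^{(q)}$ agree in all degrees $\ge q\reg J$, and left open whether this can fail for smooth varieties of higher dimension. One classical surface settles both matters.

\begin{Theorem}\label{examples}
Let $X\subset\PP^5$ be a general Enriques surface of degree $10$, and let $X'\subset\PP^4$ be a smooth hyperplane section. Their ideals $J$ and $J'$ are generated by cubics, have linear resolutions, and are of linear type on the punctured spectrum. Furthermore:
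\begin{enumerate}
\item[(a)] $(J^2)_6\neq(J^{(2)})_6$, and $\R(J)$ is not Koszul;
\item[(b)] the torsion of $\Sym^2J'$ is not annihilated by $\m$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{codim3}
Under Assumptions~\ref{ass}, suppose that $r=3$, that $n\ge5$, that $R/J$ is Cohen--Macaulay, and that $J$ is generated in degree $m$ with a linear resolution. For $\nu\ge2m$ there are exact sequences, compatible with multiplication by $R$,
\[
0\to H^1(X,\omega_X^{-1}(\nu-n))\to(\Sym^2J)_\nu\to(J^{(2)})_\nu\to H^2(X,\omega_X^{-1}(\nu-n))\to0 .
\]
\end{Lemma}

\begin{proof}
Let $F$ be the minimal resolution of $J$, and let $G$ be the summand of $F\otimes F$ fixed by the signed exchange of the factors. Then $H_0(G)=\Sym^2J$, the module $G_i$ is a sum of copies of $R(-2m-i)$, and $G_i=0$ for $i>4$. For $\nu\ge2m$ the terms of $\tilde G(\nu)$ have no higher cohomology. Hence $H^0(\tilde G(\nu))=(\Sym^2J)_\nu$ and $H^1(\tilde G(\nu))=0$.

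The zeroth homology sheaf of $\tilde G$ is $\Sym^2\I=\I^2$. For $i\ge1$ the $i$-th homology sheaf is a summand of $\mathcal Tor_i(\I,\I)=\bigwedge^{i+2}\N$, so it vanishes for $i\ge2$. At a point of $X$, the complex $\tilde G$ is homotopy equivalent to the symmetric square of the Koszul resolution of $\I$, a minimal complex of length $4$. Since $\I^2$ has projective dimension $2$ there, this complex is not acyclic. So the first homology sheaf is the whole line bundle $\bigwedge^3\N=\omega_X^{-1}(-n)$. The lemma is the long exact sequence of the triangle $\omega_X^{-1}(-n)[1]\to\tilde G\to\I^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
A general Enriques surface has a linearly normal embedding of degree $10$ in $\PP^5$ whose ideal sheaf is $3$-regular \cite{GLM}. Since $h^0(\OO_X(2))=21=\dim R_2$, it lies on no quadric. Thus $J$ is generated by cubics and has a linear resolution. The surface is projectively normal and $H^1(\OO_X(a))=0$ for all $a$, so $R/J$ is Cohen--Macaulay. These properties pass to $X'$. Both ideals are locally complete intersections on the punctured spectrum, hence of linear type there.

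(a) As $\omega_X^{-1}\cong\omega_X$, Lemma~\ref{codim3} with $n=\nu=6$ gives $(J^{(2)}/J^2)_6\cong H^2(X,\omega_X)=k$. Hence $\reg J^2\ge7$, and $\R(J)$ is not Koszul by \cite{Bl}.

(b) Adjunction gives $\omega_{X'}^{2}\cong\OO_{X'}(2)$. By Lemma~\ref{codim3} with $n=5$, the torsion of $\Sym^2J'$ is $H^1(\omega_{X'}(-1))$ in degree $6$ and $H^1(\omega_{X'})$ in degree $7$. Multiplication by linear forms is the Serre duality pairing
\[
H^0(\OO_{X'}(1))\otimes H^1(\omega_{X'}(-1))\longrightarrow H^1(\omega_{X'}),
\]
which is not zero.
\end{proof}

\end{document}
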